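\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}

\usepackage{hyperref}

\begin{document}
\title{Subgroups of the direct product of two graphs of free abelian groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casals-Ruiz and Lopez de Gamiz Zearra extended the theorem of Baumslag and Roseblade on finitely presented subgroups of a product of two free groups to a class built from cyclic subgroup separable graphs of free abelian groups with cyclic edge groups. We give a short proof of their theorem. Outside a degenerate case, the subgroup acts cocompactly on a product of two trees, because a map to a torus that induces an isomorphism of fundamental groups is onto. An elementary argument with double cosets then identifies the common quotient of the two factors. We also show that the last clause of the theorem needs the normalisations made in its original proof.
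\end{abstract}

\maketitle

\section{Introduction}

A finitely generated subgroup of the direct product of two free groups can be wild: Mihailova \cite{Mih} found one with undecidable membership problem. Finite presentability changes the picture. Baumslag and Roseblade \cite{BR} proved that a finitely presented subgroup is virtually a direct product of at most two free groups. Other proofs appear in \cite{BW, Miller, Short}, and the theory was extended to products of limit groups in \cite{BHMS}.

For products of right-angled Artin groups, finite presentability no longer rules out undecidability \cite{Bridson}. However, Casals-Ruiz and Lopez de Gamiz Zearra \cite{CL} obtained a structure theorem that covers $2$-dimensional coherent right-angled Artin groups and residually finite tubular groups. Let $\cG$ be the class of cyclic subgroup separable groups that split with free abelian vertex groups and cyclic edge groups. Let $\cA$ be its closure under finite free products and direct products with $\Z$. We call a finitely generated subgroup of a group in $\cA$ \emph{basic} if it lies in $\cG$ or is a non-trivial free product. The purpose of this paper is to give a short proof of their theorem.

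\begin{mainthm}
Let $G_1$ and $G_2$ be groups in $\cA$, or subgroups of such groups, and let $S<G_1\times G_2$ be finitely presented. Then $S$ is virtually $H$-by-(free abelian) for a direct product $H$ of two groups in $\cG\subset\cA$. It is also virtually the kernel of a homomorphism $H_1\times H_2\to\Z^k<\mathbb R$, with $H_1,H_2\in\cA$ and $k\le 2$.

More precisely, $S$ is virtually the direct product of a free abelian group and a finitely presented subdirect product of two basic groups. If $G_1,G_2$ are basic, $S$ is subdirect and $L_i=S\cap G_i$, then one of the following holds.
\begin{itemize}
\item[(i)] For some $\{i,j\}=\{1,2\}$, the group $L_i$ is free abelian of finite rank and $S$ is virtually $L_i\times G_j'$, where $G_j'<_{fi}G_j$.
\item[(ii)] $S$ is virtually $(L_1\times L_2)$-by-$\Z^k$ with $k\le2$, and there are $H_i<_{fi}G_i$ in $\cA$ such that $S\cap(H_1\times H_2)$ is the kernel of an epimorphism $H_1\times H_2\to\Z^k$. If $k=0$, then $L_1\times L_2<_{fi}S<_{fi}G_1\times G_2$. If $k=2$, then each $L_i$ is a free product of finitely generated free abelian groups.
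\end{itemize}
\end{mainthm}

The first paragraph contains the first two assertions of \cite[Theorem 5.1]{CL}. The values $k=0,1,2$ in (ii) are the three cases of its last clause, in which $H=L_1\times L_2$. That clause is printed without further hypotheses, but its proof first passes to the projections of $S$, discards free abelian direct factors and sets aside case (i). We have written these normalisations into the statement because the clause is false without them (Examples~\ref{ex:diagonal} and~\ref{ex:heisenberg}). The group $L_i$ lies in $\cG$ whenever $G_i$ does. In general it is a subgroup of a group in $\cA$; see Example~\ref{ex:closure}.

The main point is to show that $Q=S/(L_1\times L_2)$ is virtually $\Z^k$ with $k\le 2$ when $L_1$ and $L_2$ contain hyperbolic elements. We map the Cayley complex of $S$ equivariantly to the product of the two minimal trees. Each square of the product lies in a plane on which a subgroup $\Z^2<L_1\times L_2$ acts as a lattice, and this forces the square to be in the image. Hence there are finitely many orbits of squares, and $Q$ is a finite union of double cosets of two cyclic groups. We then find two commuting elements that generate a subgroup of finite index in $Q$. Neither step uses separability or any finite generation statement about $L_i$, and free products need no separate treatment.

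Several ingredients have precedents. The closest to the first step is the Double Coset Lemma of Bridson and Howie \cite{BH1} (see also \cite[Theorem 2.5]{BH2}), which obtains a similar finiteness homologically when the subgroup contains stable letters of HNN decompositions of the factors. Bounding the number of orbits of squares by mapping a cocompact complex to a product of trees is an idea of Guirardel \cite[Section 8]{Gui}. The proofs of the Baumslag--Roseblade theorem in \cite{BW, Short} are also geometric. The reduction to basic groups, the case distinction in Proposition~\ref{prop:quotient} and the counting behind Lemma~\ref{lem:cosets} are adapted from \cite{CL}, although no result of that paper is used. The modular homomorphism is a standard tool for generalised Baumslag--Solitar groups \cite{Levitt}.

Section~\ref{sec:class} collects the facts about $\cA$ needed for the reductions. In Section~\ref{sec:original} we recall the original strategy and give the examples mentioned above. The two steps just described occupy Section~\ref{sec:trees}, and the theorem is deduced in Section~\ref{sec:main}.

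\section{The class of groups $\cA$}\label{sec:class}

Cyclic groups may be trivial and graphs of groups may be infinite. We write $<_{fi}$ for a subgroup of finite index, and a group is \emph{virtually} $K$ if it has a finite index subgroup isomorphic to $K$. Trees are simplicial and actions have no inversions. Besides the structure theorem of Bass--Serre theory and the Kurosh subgroup theorem, we use three standard facts about a group $G$ acting on a tree; see \cite[Section 7]{Bass}, \cite[I.6.5]{Serre} and \cite[Section 1]{Gui2}, respectively.
\begin{itemize}
\item[(T1)] If $G$ has hyperbolic elements, then the union of their axes is a subtree.
\item[(T2)] If $G$ is finitely generated and all its elements are elliptic, then $G$ fixes a vertex.
\item[(T3)] If $G$ and all edge stabilisers are finitely generated, then so are all vertex stabilisers.
\end{itemize}

\begin{definition}\label{def:class}
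A group is \emph{cyclic subgroup separable} if its cyclic subgroups are closed in the profinite topology. Such a group lies in $\cG$ if it has a \emph{standard splitting}, that is, a decomposition as a graph of groups with free abelian vertex groups and cyclic edge groups.

The groups in $\cG$ have \emph{level} $0$. The groups of level $l\ge1$ are the groups $\Z^m\times(A_1\ast\dots\ast A_n)$, where $m\ge0$ and each $A_j$ has level $l-1$. The class $\cA$ is the increasing union of all levels.
\end{definition}

The class $\cG$ is closed under subgroups, since a subgroup acts on the same tree. It is also closed under arbitrary free products. Indeed, standard splittings can be joined by edges with trivial group, a free product of finitely many cyclic subgroup separable groups is cyclic subgroup separable \cite[Lemma 2.3]{Evans}, and the case of infinitely many factors follows by retracting onto finitely many of them.

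We equip each basic group with the Bass--Serre tree of a standard splitting or of a non-trivial free product decomposition. In both cases
\begin{equation}\label{eq:star}
\text{edge stabilisers are cyclic, and stabilisers of adjacent edges commute.}\tag{$\ast$}
\end{equation}
A finite index subgroup of a non-trivial free product is a non-trivial free product or $\Z$, by Kurosh's theorem. So finite index subgroups of basic groups are basic.

\begin{lemma}\label{lem:split}
Let $S<Z\times P$, where $Z\cong\Z^m$. Then $S$ is virtually $(S\cap Z)\times S'$, where $S'$ has finite index in the projection of $S$ to $P$.
\end{lemma}

\begin{proof}
Choose $Y<Z$ with $(S\cap Z)\times Y<_{fi}Z$. The intersection of $S$ with $(S\cap Z)\times Y\times P$ has finite index in $S$ and equals $(S\cap Z)\times\big(S\cap(Y\times P)\big)$. The second factor meets $Z$ trivially, so it is isomorphic to its projection $S'<P$.
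\end{proof}

\begin{lemma}\label{lem:subgroups}
Let $G$ be a finitely generated subgroup of a group in $\cA$. Then
\begin{itemize}
\item[(a)] $G$ embeds in some $\Z^m\times P$, where $P$ is basic and $G$ projects onto $P$;
\item[(b)] $G$ has a finite index subgroup in $\cA$;
\item[(c)] $[G,G]\in\cG$.
\end{itemize}
\end{lemma}

\begin{proof}
We argue by induction on the level of the ambient group, level $0$ being clear. Let $G<\Z^m\times(A_1\ast\dots\ast A_n)$ and let $P$ be the projection of $G$ to the free product. By Kurosh's theorem $P=P_1\ast\dots\ast P_r$, where each $P_j$ is non-trivial and finitely generated, and is either infinite cyclic or embeds in one of $A_1,\dots,A_n$. So the lemma holds for each $P_j$. If $r\neq1$ then $P$ is basic, and if $r=1$ we apply (a) to $P_1$. This proves (a).

Given subgroups $R_j<P_j$, let $R$ be the preimage of $\prod R_j$ under $P\to\prod P_j$. It meets each conjugate of $P_j$ in a copy of $R_j$, so by Kurosh's theorem it is a free product of copies of $\Z$ and of the $R_j$. Taking $R_j=[P_j,P_j]$ gives $R=[P,P]\cong[G,G]$, which proves (c). For (b), Lemma~\ref{lem:split} allows us to assume that $m=0$, so that $G=P$. Take $R_j<_{fi}P_j$ in $\cA$. Then $R<_{fi}G$, so $R$ is finitely generated and the free product has finitely many factors. Thus $R\in\cA$.
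\end{proof}

The next lemma deals with the degenerate case (i) of the theorem.

\begin{lemma}\label{lem:elliptic}
Let $G$ be a basic group and let $N$ be a normal subgroup all of whose elements are elliptic. Then there are a subgroup $G_0<_{fi}G$ containing $N$ and a homomorphism $\rho\colon G_0\to\Z^m$ that is injective on $N$.
\end{lemma}

\begin{proof}
If $G$ has no hyperbolic element, then it is free abelian by (T2) and we take $\rho=\mathrm{id}$. So assume that $G$ has hyperbolic elements and that $N\ne1$.

Let $g\in G$ be hyperbolic with axis $\ell$, and let $F$ be the fixed subtree of an element $x\in N\setminus\{1\}$. Applying (T2) to $\langle x,g^nxg^{-n}\rangle<N$ gives $F\cap g^nF\ne\emptyset$ for all $n$. So the projection of $F$ to $\ell$ is unbounded, and therefore $F$ contains a ray $R\subset\ell$. Inverting $g$ if necessary, we have $gR\subset R$. The pointwise stabiliser $C$ of $R$ is cyclic and contains $x\neq 1$; in particular, the tree comes from a standard splitting and $G\in\cG$. The conjugate subgroups $C\subseteq gCg^{-1}$ have the same image in every finite quotient of $G$, so they are equal by separability. Hence $C$ fixes every ray $g^{-n}R$, and $x$ fixes $\ell$ pointwise.

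Thus $N$ acts trivially on the union $T$ of all axes, which is an invariant subtree by (T1). It follows that $N=\langle c\rangle$ is infinite cyclic, and its centraliser $G_0$ has index at most $2$. Consider the graph of groups given by the action of $G_0$ on $T$. All its vertex and edge groups contain $c$, and the edge maps send $c$ to $c$. On each vertex group, which is free abelian, choose a homomorphism to $\mathbb Q$ with $c\mapsto1$. These homomorphisms agree on the edge groups, because those are cyclic. Sending the stable letters to $0$, we obtain $\rho\colon G_0\to\mathbb Q$ with $\rho(c)=1$. Its image is finitely generated, hence isomorphic to $\Z$.
\end{proof}

\section{The original proof and counterexamples}\label{sec:original}

A subgroup $S<G_1\times G_2$ is \emph{subdirect} if it projects onto both factors. In that case $L_i=S\cap G_i$ is normal in $G_i$, and the projection $S\to G_i$ identifies $Q=S/(L_1\times L_2)$ with $G_i/L_i$. This gives epimorphisms $\theta_i\colon G_i\to Q$ with kernel $L_i$, and $S$ is their \emph{fibre product}:
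\begin{equation}\label{eq:fibre}
S=\{(g_1,g_2)\mid\theta_1(g_1)=\theta_2(g_2)\}.
\end{equation}
Nothing else in this section is used later.

For factors in $\cG$, the proof in \cite{CL}, which is reused in \cite[Lemmas 3.4 and 3.7]{CL2}, has four stages:
\begin{itemize}
\item[(1)] normal subgroups are studied by constructing relative WPD elements;
\item[(2)] a theorem of \cite{BH1} makes an element of $L_1$ the stable letter of a finite index subgroup of $G_1$, and a lemma of \cite{Miller} then shows that a cyclic extension of $L_2$ is finitely generated;
\item[(3)] this extension acts cocompactly on a tree, which gives finitely many double cosets in $Q$;
\item[(4)] $Q$ is identified by a case analysis, which needs a second HNN decomposition, a study of normal subgroups of Baumslag--Solitar groups and a homology computation.
\end{itemize}
Two further arguments handle free products. Here Lemma~\ref{lem:elliptic} replaces (1), Proposition~\ref{prop:squares} replaces (2) and (3), and Proposition~\ref{prop:quotient} replaces (4), for all basic groups at once.

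The following examples explain the wording of the last clause of Theorem~\ref{thm:main}.

\begin{example}\label{ex:diagonal}
The diagonal of $F_2\times F_2$ has $L_1=L_2=1$ and is not virtually abelian. So case (i) cannot be omitted.
\end{example}

\begin{example}\label{ex:heisenberg}
Free abelian direct factors must be discarded even when $L_1$ and $L_2$ are non-abelian. Let $P=\langle c,z,t\mid[c,z]=1,\ tct^{-1}=cz\rangle$, an HNN extension of $\Z^2$ with Bass--Serre tree $T$. It is a tubular group whose edge group is maximal cyclic at both ends, so $P\in\cG$ by \cite{HWW}. Let $U=\langle x,y\rangle$ be the integral Heisenberg group. Define $\theta_1\colon\Z\times P\to U$ by sending a generator of $\Z$ to $[x,y]$, $c$ to $x$ and $t$ to $y$. Define $\theta_2\colon P\to U$ by $c\mapsto y$ and $t\mapsto x$.

The fibre product $S$ projects isomorphically onto the fibre product of the two induced maps $P\to U/[U,U]=\Z^2$. Since the two images of $c$ generate $\Z^2$, this group acts transitively on the squares of $T\times T$, and its cell stabilisers embed in $\Z^4$. A group acting cocompactly on a simply connected complex with finitely presented cell stabilisers is finitely presented \cite{Brown}. So $S$ is finitely presented, but $S/(L_1\times L_2)\cong U$ is not virtually abelian.
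\end{example}

\begin{example}\label{ex:closure}
Let $D=\Z^2\times F_2$, and map $G_1=D\ast\Z$ and $G_2=F_2\times\Z$ onto their last factors. The fibre product is isomorphic to $G_1\times F_2$, and $L_1$ is a free product of infinitely many copies of $D$. Since $D\notin\cG$ and Definition~\ref{def:class} allows only finitely many free factors, $L_1\notin\cA$. In \cite{CL} the class $\cA$ is treated as closed under subgroups. If it is enlarged accordingly, then $L_i\in\cA$ is automatic. Theorem~\ref{thm:main} covers both readings.
\end{example}

\section{Alternative properties of subdirect products}\label{sec:trees}

In this section $G_1$ and $G_2$ are arbitrary groups acting on trees $T_1$ and $T_2$, and $S<G_1\times G_2$ is a finitely presented subdirect product such that \emph{both $L_1$ and $L_2$ contain hyperbolic elements}. By (T1) and normality, the axes of the hyperbolic elements of $L_i$ form a $G_i$-invariant subtree. We replace $T_i$ by this subtree. An \emph{edge image} of $T_i$ is the image under $\theta_i\colon G_i\to Q$ of the stabiliser of an edge of $T_i$.

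\begin{proposition}\label{prop:squares}
The group $S$ has finitely many orbits of squares in $T_1\times T_2$. Consequently, $A\backslash Q/B$ is finite for all edge images $A$ of $T_1$ and $B$ of $T_2$.
\end{proposition}

\begin{proof}
Let $X$ be the universal cover of a finite presentation complex of $S$. Since $S$ acts freely on $X$ and $T_1\times T_2$ is contractible, we can build, cell by cell, an $S$-equivariant continuous map $\phi\colon X\to T_1\times T_2$ that sends each cell into a finite subcomplex. As $X$ has finitely many orbits of cells, $\phi(X)$ meets only finitely many orbits of open squares. We show that it contains every open square $e_1\times e_2$.

Choose a hyperbolic element $t_i\in L_i$ whose axis $\ell_i$ contains $e_i$. The element $t_1$ acts trivially on $T_2$, and $t_2$ acts trivially on $T_1$. So $\Lambda=\langle t_1,t_2\rangle\cong\Z^2$ acts on the plane $\Pi=\ell_1\times\ell_2$ as a lattice of translations, and the product $r\colon T_1\times T_2\to\Pi$ of the nearest point projections is $\Lambda$-equivariant. Hence $r\phi$ descends to a map
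\[
\Lambda\backslash X\longrightarrow\Lambda\backslash\Pi
\]
to a torus. Since $X$ is simply connected, this map induces an isomorphism of fundamental groups. It is therefore onto, because $\Z^2$ does not embed in the fundamental group of a punctured torus, which is free. By equivariance $r\phi$ is onto. Each point of $e_1\times e_2$ is its own unique preimage under $r$, so it lies in $\phi(X)$.

Finally, let $A$ and $B$ be the edge images given by $e_1$ and $e_2$. The map
\[
g_1e_1\times g_2e_2\longmapsto A\,\theta_1(g_1)^{-1}\theta_2(g_2)\,B\qquad(g_i\in G_i)
\]
is well defined and onto $A\backslash Q/B$, and by \eqref{eq:fibre} it is constant on $S$-orbits.
\end{proof}

When all edge stabilisers are trivial, the proposition says that $Q$ is finite. For free groups this is the theorem of Baumslag and Roseblade. For cyclic edge stabilisers we need one more observation.

\begin{lemma}\label{lem:cosets}
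Let $A$ and $B$ be subgroups of a group $Q$, with $B$ cyclic and $A\backslash Q/B$ finite. Let $V$ be a subgroup containing $A$.
\begin{itemize}
\item[(a)] If $V$ meets some conjugate of $B$ trivially, then $A<_{fi}V$.
\item[(b)] If $V$ meets every conjugate of $B$ non-trivially, then $V<_{fi}Q$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that $V\cap qBq^{-1}=1$. If $v,v'\in V$ and $v'q=avqb$ with $a\in A$ and $b\in B$, then $(av)^{-1}v'\in V\cap qBq^{-1}$, so $v'=av$. Thus $Av\mapsto AvqB$ embeds $A\backslash V$ in $A\backslash Q/B$.

(b) For every $q$, the subgroup $V\cap qBq^{-1}$ has finite index in the cyclic group $qBq^{-1}$. So $VqB=V(qBq^{-1})q$ is a finite union of cosets of $V$, and finitely many such sets cover $Q$.
\end{proof}

\begin{proposition}\label{prop:quotient}
If both actions satisfy \eqref{eq:star}, then $Q$ is virtually $\Z^k$ for some $k\le2$. If $k=2$, then all edge images are infinite.
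\end{proposition}

\begin{proof}
If an edge image of one tree is finite, then by Proposition~\ref{prop:squares} the edge images of the other have finite index in $Q$, so $Q$ is virtually cyclic. We may therefore assume that all edge images are infinite cyclic.

Suppose that two adjacent edges, say of $T_1$, have images $A$ and $A'$ with $A\cap A'=1$. By \eqref{eq:star}, $V=AA'$ is isomorphic to $\Z^2$. Since $A$ has infinite index in $V$, Lemma~\ref{lem:cosets} gives $V<_{fi}Q$.

Otherwise, in each tree, adjacent edges have commensurable images, and hence so do all edges. Fix edge images $A=\langle a\rangle$ of $T_1$ and $B=\langle b\rangle$ of $T_2$. Conjugates of edge images are edge images, so each of $A$ and $B$ is commensurable with all its conjugates. In particular, $ba^mb^{-1}=a^n$ for some $m,n\ne0$, and we have the modular homomorphism
\[
\Delta\colon Q\to\mathbb Q^\times,\qquad\Delta(q)=s/r\quad\text{whenever }qb^rq^{-1}=b^s\text{ and }r\neq0.
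\]
If $m=n$, then $a^m$ commutes with $b$. If $m\ne n$, then applying $\Delta$ to $ba^mb^{-1}=a^n$ gives $\Delta(a^{m-n})=1$, so $a^{m-n}$ commutes with a non-trivial power of $b$. In both cases $V=\langle a^u,b^v\rangle$ is abelian for some $u,v\ne0$. The set $\langle a^u\rangle\backslash Q/B$ is finite because $\langle a^u\rangle<_{fi}A$, and every conjugate of $B$ meets $\langle b^v\rangle$ non-trivially. By Lemma~\ref{lem:cosets}(b), $V<_{fi}Q$.
\end{proof}

\section{Main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $G_1$ and $G_2$ be groups in $\cA$, or subgroups of such groups, and let $S<G_1\times G_2$ be finitely presented. Then $S$ is virtually $H$-by-(free abelian) for a direct product $H$ of two groups in $\cG\subset\cA$. It is also virtually the kernel of a homomorphism $H_1\times H_2\to\Z^k<\mathbb R$, with $H_1,H_2\in\cA$ and $k\le 2$.

More precisely, $S$ is virtually the direct product of a free abelian group and a finitely presented subdirect product of two basic groups. If $G_1,G_2$ are basic, $S$ is subdirect and $L_i=S\cap G_i$, then one of the following holds.
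\begin{itemize}
\item[(i)] For some $\{i,j\}=\{1,2\}$, the group $L_i$ is free abelian of finite rank and $S$ is virtually $L_i\times G_j'$, where $G_j'<_{fi}G_j$.
\item[(ii)] $S$ is virtually $(L_1\times L_2)$-by-$\Z^k$ with $k\le2$, and there are $H_i<_{fi}G_i$ in $\cA$ such that $S\cap(H_1\times H_2)$ is the kernel of an epimorphism $H_1\times H_2\to\Z^k$. If $k=0$, then $L_1\times L_2<_{fi}S<_{fi}G_1\times G_2$. If $k=2$, then each $L_i$ is a free product of finitely generated free abelian groups.
\end{itemize}
\end{theorem}

We first prove that (i) or (ii) holds for basic groups, and then deduce the other assertions.

\subsection{The groups $G_1$ and $G_2$ are basic and $S$ is subdirect}\label{sub:basic}

Suppose that one of the groups $L_i$, say $L_1$, has no hyperbolic element. Lemma~\ref{lem:elliptic} gives $L_1<G_0<_{fi}G_1$ and a homomorphism $\rho\colon G_0\to\Z^m$ that is injective on $L_1$. Then $\rho\times\mathrm{id}$ embeds the finite index subgroup $S\cap(G_0\times G_2)$ of $S$ in $\Z^m\times G_2$. The image meets $\Z^m$ in $\rho(L_1)\cong L_1$ and projects onto a finite index subgroup of $G_2$. So (i) follows from Lemma~\ref{lem:split}.

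Otherwise Section~\ref{sec:trees} applies, and Proposition~\ref{prop:quotient} gives a subgroup $V\cong\Z^k$ of finite index in $Q=S/(L_1\times L_2)$, with $k\le2$. By Lemma~\ref{lem:subgroups}(b) we can choose $H_i<_{fi}\theta_i^{-1}(V)$ in $\cA$. Since $V$ is abelian,
\[
f\colon H_1\times H_2\to V,\qquad f(h_1,h_2)=\theta_1(h_1)\theta_2(h_2)^{-1}
\]
is a homomorphism. Its kernel is $S\cap(H_1\times H_2)$ by \eqref{eq:fibre}. Its image has finite index in $V$, so it is isomorphic to $\Z^k$.

If $k=0$, then $G_i/L_i\cong Q$ is finite, as required. If $k=2$, then all edge images are infinite. Hence both trees come from standard splittings, and $L_i$ meets every edge stabiliser of the subtree $T_i$ of Section~\ref{sec:trees} trivially. So $L_i$ is a free product of copies of $\Z$ and of subgroups of vertex stabilisers. These stabilisers are free abelian, and they are finitely generated by (T3). This proves (ii).

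\subsection{The general case}

Applying Lemma~\ref{lem:subgroups}(a) to the two projections of $S$, we embed $S$ in $\Z^m\times P_1\times P_2$, where each $P_i$ is basic and $S$ projects onto it. By Lemma~\ref{lem:split}, $S$ is virtually $\Z^a\times S'$, where $S'$ is a subdirect product of finite index subgroups of $P_1$ and $P_2$. These subgroups are basic, and $S'$ is finitely presented because $\Z^a\times S'$ is. So Section~\ref{sub:basic} applies to $S'$.

It follows that $S'$ is virtually the kernel of a homomorphism $f\colon H_1\times H_2\to\Z^k$, with $k\le2$ and $H_1,H_2\in\cA$ finitely generated. In case (ii) this is part of the conclusion. In case (i), $S'$ has a finite index subgroup $H_1\in\cA$ by Lemma~\ref{lem:subgroups}(b), and we take $H_2=1$ and $k=0$. Replacing $H_1$ by $\Z^a\times H_1$ and extending $f$ trivially over $\Z^a$, we find that $S$ is virtually $\ker f$. Of course, $\Z^k$ embeds in $\mathbb R$.

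Finally, $\ker f$ contains $H=[H_1,H_1]\times[H_2,H_2]$, whose two factors lie in $\cG$ by Lemma~\ref{lem:subgroups}(c). The quotient $(\ker f)/H$ is finitely generated and abelian, so it has a free abelian subgroup of finite index. Hence $S$ is virtually $H$-by-(free abelian). \qed

\end{document}
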